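\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}

\title[Reverse estimates for area functions]
{A one-dimensional proof of the reverse estimates for one-parameter
and Zygmund area functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Wu showed that the best constant in the reverse $L^p$ inequality for an
area function can grow like $\sqrt p$ or like $p$, according to the kernel and
the aperture, and that the orders $p$, $p^{3/2}$ and $p^2$ occur for Zygmund
dilations. We give a short proof of these results without atomic decompositions
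or product Haar estimates. All the upper bounds come from one inequality on the
line, and all the lower bounds from the function $\log_+(1/|x|)$. The proof also
replaces the small constants in the support conditions of Li and Wu by the
optimal constant $1$.
\end{abstract}

\maketitle

\section{Introduction}

Chang, Wilson and Wolff \cite{CWW} proved that a function with bounded Poisson
area function $Af$ is locally exponentially square integrable. The $L^p$
counterpart of their theorem is the reverse estimate
$$
\|f\|_p\le C\sqrt p\,\|Af\|_p,\qquad 2\le p<\infty.
$$
Multiparameter estimates of this kind were developed by Pipher \cite{Pi},
R.~Fefferman and Pipher \cite{FP}, and Li, Pipher and Wu \cite{LPW}.
Recently Li and Wu \cite{LW} found that, for compactly supported kernels, the
order in $p$ depends on both the kernel and the aperture. Their sequel
\cite{LW2} treats the Poisson kernel at shrinking apertures.
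Our purpose is to give a short proof of the main results of \cite{LW}.

Throughout, $2\le p<\infty$ and
$\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$. Unless stated otherwise,
constants may depend on the dimension, the kernels and the aperture, but not on
$p$ or $f$.

\subsection{One-parameter area functions}

Call $\varphi\in C_c^\infty(\R^d)$ \emph{admissible} if it is nonzero, real and
radial, and $\int\varphi=0$. With $\varphi_t(x)=t^{-d}\varphi(x/t)$ and
$\alpha>0$, put
$$
\A_{\varphi,\alpha}f(x)^2
=\int_0^\infty\!\int_{|z|<\alpha}|f*\varphi_t(x-tz)|^2\,dz\,\frac{dt}t,
\qquad
\mathfrak c_p^\varphi(\alpha)
=\sup_{0\ne f\in L^p(\R^d)}\frac{\|f\|_p}{\|\A_{\varphi,\alpha}f\|_p}.
$$
Let $|D|^{2-d}\varphi$ be the function with Fourier transform
$|\xi|^{2-d}\widehat\varphi(\xi)$. It is continuous, real, radial and nonzero.
Define
$$
R(\varphi)=\operatorname{dist}\bigl(0,\operatorname{supp}|D|^{2-d}\varphi\bigr)<\infty,
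\qquad
\gamma(\varphi,\alpha)=
\begin{cases}1/2,&\alpha>R(\varphi),\\ 1,&\alpha\le R(\varphi).\end{cases}
$$

\begin{thmA}\label{t:one}
For every admissible $\varphi$ on $\R^d$ and every $\alpha>0$,
$$
c\sqrt p\le\mathfrak c_p^\varphi(\alpha)\le Cp^{\gamma(\varphi,\alpha)}.
$$
\end{thmA}

Thus the order always lies between $\sqrt p$ and $p$, and it is $\sqrt p$ when
$R(\varphi)<\alpha$. The condition used in \cite{LW} is
$R(\varphi)<\alpha/(32\sqrt d)$. The next theorem shows that both orders occur
at any given aperture, that both occur for a single kernel, and that the
threshold $\alpha=R(\varphi)$ cannot be improved.

\begin{thmA}\label{t:examples}
For every $d\ge1$ and $a>0$ there are admissible kernels
$\varphi^{(0)},\varphi^{(1)}$ on $\R^d$ with $R(\varphi^{(0)})=0$ and
$R(\varphi^{(1)})\ge a$, each of which satisfies
$\mathfrak c_p^\varphi(\alpha)\simeq p^{\gamma(\varphi,\alpha)}$
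for every $\alpha>0$.
\end{thmA}

\subsection{Area functions for Zygmund dilations}

Let $\psi_1$ on $\R$ and $\psi_2$ on $\R^2$ be admissible. Here $R(\psi_1)$ and
$R(\psi_2)$ are the distances from the origin to the supports of $|D|\psi_1$ and
$\psi_2$. Put $\psi_{s,t}(x)=(st)^{-2}\psi_1(x_1/s)\psi_2(x_2/t,x_3/(st))$ and
$$
S_{\psi,\alpha}f(x)^2=\int_0^\infty\!\int_0^\infty\!\int_{(-\alpha,\alpha)^3}
\bigl|f*\psi_{s,t}\bigl(x-(sz_1,tz_2,stz_3)\bigr)\bigr|^2
\,dz\,\frac{dt}t\frac{ds}s .
$$
Let $\mathfrak C_p^\psi(\alpha)$ be the supremum of
$\|f\|_p/\|S_{\psi,\alpha}f\|_p$ over $0\ne f\in L^p(\R^3)$.

\begin{thmA}\label{t:zygmund}
For every admissible pair $\psi_1,\psi_2$ and every $\alpha>0$,
$$
cp\le\mathfrak C_p^\psi(\alpha)\le Cp^{\gamma(\psi_1,\alpha)+\gamma(\psi_2,\alpha)}.
$$
If each $\psi_i$ is one of the two kernels on $\R^i$ constructed for
Theorem~\ref{t:examples}, then
$\mathfrak C_p^\psi(\alpha)\simeq p^{\gamma(\psi_1,\alpha)+\gamma(\psi_2,\alpha)}$
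for every $\alpha>0$.
\end{thmA}

In particular, the order is $p$ at all large apertures, and at all apertures if
$R(\psi_1)=R(\psi_2)=0$. If one or both of the conditions $R(\psi_i)<\alpha$ are
dropped, the sharp bounds are $p^{3/2}$ and $p^2$.
Theorems~\ref{t:one}--\ref{t:zygmund} contain the three theorems of
\cite[\S1.1]{LW} and the five theorems on compactly supported kernels in
\cite[\S1.2]{LW}. We do not revisit the semigroup variants or the application to
multipliers given there.

\subsection{The method and its relation to earlier work}

The upper bounds in \cite{LW} are obtained by cutting $f$ into smooth atoms,
sorting these into adjacent grids, expanding each in Haar functions, and applying
the estimates of \cite{LPW} generation by generation. This is done separately for
cubes, for Zygmund rectangles and for kernels supported in strips.

We write the reproducing kernel as a divergence $\sum_j\partial_jK_j$ and estimate
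the $j$th term on each line parallel to the $x_j$-axis. On such a line it is an
integral of derivatives $tv_t'$. Multiplying the primitives $v_t$ by three squared
sines splits it into three dyadic martingales, whose square functions can be
bounded pointwise. The scales in the other coordinates play no part, so one
proposition covers both kinds of dilations. For the lower bounds, the radial
logarithm replaces the localized lacunary sums of \cite{LW} as well as their
logarithm of one coordinate.

Several ingredients are taken from \cite{LW}: the support distance and its pairing
identity (\S2), the comparison of apertures by a maximal function (\S3.3), the
logarithmic normalization of planar strip kernels (\S9.1), the use of a logarithmic
singularity together with the kernels $\sigma*\sigma$ and $\Delta\eta$ below
(\S4.1), and the dilation in $x_3$ (\S7.3). Shifted grids and gradient dual kernels
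already appear in \cite{CWW}, and intermediate square functions in \cite{Pi,LPW}.
Apart from basic real and Fourier analysis, we quote only a two-point inequality,
the maximal theorem on $\R$ and the Paley--Wiener theorem.

Section~\ref{s:line} contains the inequality on the line.
The upper bounds are proved in Section~\ref{s:upper} and the lower bounds in
Section~\ref{s:lower}.

\section{Square-function estimates on the line}\label{s:line}

Let $H$ be a separable Hilbert space with norm $|\cdot|$. For an $H$-valued
function $u$ and an interval $I$ with halves $I_\pm$, write
$c_I(u)=|I|^{-1}(\int_{I_+}u-\int_{I_-}u)$.

The first lemma is classical; see Davis \cite{Da} and Wang \cite{Wa} for best
constants. We include a short proof by the Bellman function method. Ratios like
the one it uses were studied by Barlow, Jacka and Yor \cite{BJY}.

\begin{lemma}\label{l:martingale}
If $u:[0,1]\to H$ is continuous and $\int_0^1u=0$, then
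$$
\|u\|_p\le2\sqrt p\,\Bigl\|\Bigl(\sum_I|c_I(u)|^2\mathbf 1_I\Bigr)^{1/2}\Bigr\|_p,
$$
where $I$ runs over the dyadic subintervals of $[0,1)$.
\end{lemma}

\begin{proof}
For $x,y\in H$ we have
\begin{equation}\label{e:twopoint}
\tfrac12\bigl(|x+y|^{2p}+|x-y|^{2p}\bigr)\le(|x|^2+2p|y|^2)^p .
\end{equation}
For real $x,y$ this is Bonami's two-point inequality \cite{Bo}, which holds even
with the coefficient $2p-1$. The general case follows because, for fixed $|x|$ and
$|y|$, the left side is an even convex function of
$\operatorname{Re}\langle x,y\rangle$, and so is largest for parallel vectors.

For $X\ge0$ and $Y>0$, let $B(X,Y)=X^pY^{-p/2}-(4p)^pY^{p/2}$. With $Z=X/Y$,
\begin{equation}\label{e:bellman}
2p\,\partial_XB+\partial_YB=\frac p2Y^{p/2-1}\bigl(Z^{p-1}(4p-Z)-(4p)^p\bigr)\le0 .
\end{equation}
Let $u_n$ be the average of $u$ on dyadic intervals of length $2^{-n}$, and let
$Y_n=\varepsilon+\sum_{|I|>2^{-n}}|c_I(u)|^2\mathbf 1_I$ with $\varepsilon>0$.
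If $|I|=2^{-n}$, then $u_n$ and $Y_n$ are constant on $I$, and on $I_\pm$ we have
$u_{n+1}=u_n\pm c_I(u)$ and $Y_{n+1}=Y_n+|c_I(u)|^2$.
By \eqref{e:twopoint} and \eqref{e:bellman}, $\int_0^1B(|u_n|^2,Y_n)$ is
nonincreasing in $n$. It is negative for $n=0$, so Cauchy--Schwarz gives
$$
\int_0^1|u_n|^p
\le\Bigl(\int_0^1|u_n|^{2p}Y_n^{-p/2}\Bigr)^{1/2}\Bigl(\int_0^1Y_n^{p/2}\Bigr)^{1/2}
\le(4p)^{p/2}\int_0^1Y_n^{p/2}.
$$
Let $\varepsilon\to0$ and then $n\to\infty$.
\end{proof}

The next lemma is the main step. Its aperture $\delta$ may be arbitrarily small.

\begin{lemma}\label{l:line}
Let $v_t\in C^2(\R;H)$ depend measurably on $t>0$ and vanish for $t$ outside a
compact subset of $(0,\infty)$, with $v_t,v_t',v_t''$ uniformly bounded.
For $\delta>0$, put
\begin{equation}\label{e:N}
N_t(x)^2=\sum_{l=0}^2\int_{-\delta}^\delta|t^lv_t^{(l)}(x-tr)|^2\,dr .
\end{equation}
Then, with $C$ depending only on $\delta$,
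$$
\Bigl\|\int_0^\infty tv_t'\,\frac{dt}t\Bigr\|_{L^p(\R;H)}
\le C\sqrt p\,\Bigl\|\Bigl(\int_0^\infty N_t^2\,\frac{dt}t\Bigr)^{1/2}\Bigr\|_{L^p(\R)}.
$$
\end{lemma}

\begin{proof}
Replacing $v_t(x)$ by $v_{\lambda t}(\lambda x)$, we may assume that $v_t=0$ unless
$\delta t\le1$. For these $t$, let $k=k(t)\ge0$ be the integer with
$\delta t/2<2^{-k}\le\delta t$. Since $3$ does not divide $2^k$, the three functions
$$
\theta_{\beta,t}(x)=\tfrac23\sin^2\bigl(\pi2^k(x-\beta)\bigr),
\qquad\beta\in\{0,\tfrac13,\tfrac23\},
$$
have sum $1$. It therefore suffices to fix $\beta$ and estimate
$$
u=\int_0^\infty w_t\,\frac{dt}t,\qquad w_t=t(\theta_{\beta,t}v_t)' .
$$

Let $I$ run over the dyadic intervals of length at most $1$, translated by $\beta$.
The primitive $t\theta_{\beta,t}v_t$ vanishes on $\beta+2^{-k}\mathbb Z$, so
$\int_Iw_t=0$ whenever $|I|\ge2^{-k}$. Hence $\int_Iu=0$ if $|I|=1$, and
$c_I(w_t)=0$ if $|I|>\delta t$. If instead $|I|\le\delta t$ and $x\in I$, the
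bounds $|t^l\theta_{\beta,t}^{(l)}|\le C$ for $l\le2$ give
$$
|c_I(w_t)|\le\int_I|w_t'|
\le\Bigl(\frac{|I|}t\Bigr)^{1/2}\Bigl(\frac1t\int_I|tw_t'|^2\Bigr)^{1/2}
\le C\Bigl(\frac{|I|}t\Bigr)^{1/2}N_t(x).
$$
Since $\int_{|I|/\delta}^\infty(|I|/t)^{1/2}\,dt/t=2\sqrt\delta$, Cauchy--Schwarz
in $t$ yields
$$
\sum_{I\ni x}|c_I(u)|^2
\le C\int_0^\infty\sum_{I\ni x,\ |I|\le\delta t}
\Bigl(\frac{|I|}t\Bigr)^{1/2}N_t(x)^2\,\frac{dt}t
\le C\int_0^\infty N_t(x)^2\,\frac{dt}t .
$$
Apply Lemma~\ref{l:martingale} on each $I$ of length $1$, and add the $p$th powers.
\end{proof}

\section{Dual kernels and reverse estimates}\label{s:upper}

\subsection{A reproducing formula in divergence form}

The kernels below adapt the planar construction of \cite[\S9.1]{LW} to every
dimension. The convergence argument is standard; compare \cite{Ru}.

\begin{lemma}\label{l:dual}
Let $\varphi$ be admissible on $\R^d$ and let $\rho>0$. There are smooth integrable
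functions $K_1,\dots,K_d$ with the following properties.
\begin{itemize}
\item[(i)] $K_j$ vanishes at distance at least $\rho$ from the $x_j$-axis, and
$(1+|x_j|)\partial_j^lK_j\in L^2(\R^d)$ for $l=0,1,2$.
\item[(ii)] If $\rho>R(\varphi)$, then $K_j\in C_c^\infty(B(0,\rho))$.
\item[(iii)] For every $g\in L^p(\R^d)$,
$$
\sum_{j=1}^d\int_{1/n}^ng*\varphi_t*(\partial_jK_j)_t\,\frac{dt}t\longrightarrow g
\quad\text{in $L^p$ as $n\to\infty$}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
\noindent{\it Step 1.} We construct the kernels.
For a nonzero real radial $\zeta\in C_c^\infty(B(0,\rho))$, let
$$
M_l=\int_0^\infty(\widehat\varphi\,\widehat\zeta)(re_1)(\log r)^l\,r\,dr,
\qquad l=0,1,2,\dots
$$
These are the moments of $s\mapsto e^{2s}(\widehat\varphi\,\widehat\zeta)(e^se_1)$.
This function is not identically zero, since $\widehat\varphi$ and $\widehat\zeta$
are nonzero, radial and real analytic. It decays exponentially, so its Fourier
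transform is real analytic and its moments cannot all vanish.
Let $m$ be the least index with $M_m\ne0$. In polar coordinates,
$$
|\mathbb S^{d-1}|\,M_0=\int_{\R^d}|\xi|^{2-d}\widehat\varphi\,\widehat\zeta\,d\xi
=\int_{\R^d}(|D|^{2-d}\varphi)\,\zeta\,dx .
$$
Thus, if $\rho>R(\varphi)$, we can and do choose $\zeta$ so that $m=0$. Define
$$
\widehat{K_j}(\xi)=(2\pi iM_m)^{-1}\xi_j(\log|\xi_j|)^m\,\widehat\zeta(\xi).
$$
If $m=0$, then $K_j$ is a multiple of $\partial_j\zeta$, which proves (ii).
In general, $K_j$ arises from $\zeta$ by a multiplier in $x_j$ alone, so it vanishes
on the lines parallel to $e_j$ that miss $B(0,\rho)$. Both $\xi_j^l\widehat{K_j}$
and its weak derivative in $\xi_j$ lie in $L^2$, so Plancherel's theorem completes
(i). By (i) and Cauchy--Schwarz, $\log(2+|x|)\,\partial_j^lK_j\in L^1$ for $l\le2$.

\smallskip
\noindent{\it Step 2.} We prove (iii).
The function $\Theta=\sum_j\varphi*\partial_jK_j$ is bounded, with
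$\log(2+|x|)\,\Theta\in L^1$ and $\widehat\Theta(\xi)=O(|\xi|)$.
As $M_l=0$ for $l<m$, we have for $|\xi|=1$
$$
\int_0^\infty\widehat\Theta(r\xi)\,\frac{dr}r
=\sum_{j:\,\xi_j\ne0}\frac{\xi_j^2}{M_m}\int_0^\infty
(\widehat\varphi\,\widehat\zeta)(re_1)\,(\log r+\log|\xi_j|)^m\,r\,dr
=\sum_j\xi_j^2=1 .
$$
By scaling, the integral on the left is $1$ for all $\xi\ne0$. Hence the bounded
function $\phi=\int_1^\infty\Theta_t\,dt/t$ satisfies
$\widehat\phi(\xi)=1-\int_0^1\widehat\Theta(t\xi)\,dt/t$.
Away from the origin it therefore equals $-\int_0^1\Theta_t\,dt/t$, and
$$
\int_{|x|>1}|\phi|\,dx\le\int_{|x|>1}|\Theta(x)|\log|x|\,dx<\infty .
$$
So $\phi\in L^1$ and $\int\phi=\widehat\phi(0)=1$. The sum in (iii) equals
$g*\phi_{1/n}-g*\phi_n$. The first term tends to $g$ in $L^p$ and the second to
zero, since $1<p<\infty$.
\end{proof}

\subsection{The reverse estimate with unequal scales}

For a diagonal matrix $\Lambda$ with positive diagonal entries, write
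$K_\Lambda(x)=(\det\Lambda)^{-1}K(\Lambda^{-1}x)$. We prove a vector-valued
estimate in which each component has its own matrix.

\begin{proposition}\label{p:main}
Let $\varphi$ be admissible on $\R^d$, let $\alpha>0$, and let $\nu$ be a
$\sigma$-finite Borel measure on a Borel subset $\Omega$ of a Euclidean space.
Let $g_\omega\in L^p(\R^d)$ and positive diagonal matrices $\Lambda_\omega$ be given
for $\omega\in\Omega$, with $g_\omega(x)$ and $\Lambda_\omega$ measurable. Put
$$
E_t(x)=\int_\Omega\int_{|z|<\alpha}
|g_\omega*\varphi_{t\Lambda_\omega}(x-t\Lambda_\omega z)|^2\,dz\,d\nu(\omega).
$$
Then, with $C$ depending only on $d$, $\varphi$ and $\alpha$,
\begin{equation}\label{e:main}
\Bigl\|\Bigl(\int_\Omega|g_\omega|^2\,d\nu\Bigr)^{1/2}\Bigr\|_p
\le Cp^{\gamma(\varphi,\alpha)}
\Bigl\|\Bigl(\int_0^\infty E_t\,\frac{dt}t\Bigr)^{1/2}\Bigr\|_p .
\end{equation}
\end{proposition}

\begin{proof}
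Fix $0<\rho<\alpha$, with $\rho>R(\varphi)$ if $\alpha>R(\varphi)$.
Let $\delta=\alpha-\rho$ and $H=L^2(\nu)$, and take $K_j$ from Lemma~\ref{l:dual}.
By monotone convergence, we may assume that $\nu$ is finite and that
$\|g_\omega\|_p$, $\Lambda_\omega$ and $\Lambda_\omega^{-1}$ are bounded.
We suppress $\omega$ and write $F_t=g*\varphi_{t\Lambda}$.

\smallskip
\noindent{\it Step 1.} We reduce to Lemma~\ref{l:line}. Let
$$
u_{j,n}=\int_{1/n}^nF_t*(\partial_jK_j)_{t\Lambda}\,\frac{dt}t .
$$
Lemma~\ref{l:dual}(iii), applied to $g\circ\Lambda$, shows that
$\sum_ju_{j,n}\to g$ in $L^p$ for each $\omega$. The convergence thus holds locally
in measure on $\R^d\times\Omega$, and almost everywhere along a subsequence.
By Fatou's lemma, it is enough to bound each $\|u_{j,n}\|_{L^p(\R^d;H)}$ by the
right side of \eqref{e:main}.

Fix $j$ and $n$, and let $\lambda=\lambda_\omega$ be the $j$th diagonal entry of
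$\Lambda$. For each $\omega$, replace $\Lambda$ by $\Lambda/\lambda$ and take
$\lambda t$ as the new variable $t$. This does not change $\int_0^\infty E_t\,dt/t$,
and the range of integration in $u_{j,n}$ becomes $J=[\lambda/n,\lambda n]$.
Now $\Lambda e_j=e_j$ for every $\omega$. Hence
$v_t=\mathbf 1_J(t)\,F_t*(K_j)_{t\Lambda}$ satisfies
\begin{equation}\label{e:v}
u_{j,n}=\int_0^\infty t\partial_jv_t\,\frac{dt}t,
\qquad
t^l\partial_j^lv_t(x)=\mathbf 1_J(t)\int_{\R^d}F_t(x-t\Lambda z)\,\partial_j^lK_j(z)\,dz .
\end{equation}
Each spatial derivative of $v_t$ is bounded in $(x,t,\omega)$, by H\"older's
inequality and our reductions. We apply Lemma~\ref{l:line} on every line parallel
to $e_j$ and integrate the $p$th powers, obtaining
\begin{equation}\label{e:lines}
\|u_{j,n}\|_{L^p(\R^d;H)}
\le C\sqrt p\,\Bigl\|\int_0^\infty N_t^2\,\frac{dt}t\Bigr\|_{p/2}^{1/2},
\end{equation}
where $N_t$ is defined by \eqref{e:N} in the variable $x_j$.

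\smallskip
\noindent{\it Step 2.} Suppose that $\alpha>R(\varphi)$.
Then $K_j$ is supported in $B(0,\rho)$. By Cauchy--Schwarz in \eqref{e:v}, and
because $\rho+\delta=\alpha$,
$$
N_t(x)^2\le C\int_\Omega\int_{-\delta}^\delta\int_{|z|<\rho}
\bigl|F_t\bigl(x-t\Lambda(z+re_j)\bigr)\bigr|^2\,dz\,dr\,d\nu\le CE_t(x).
$$
With \eqref{e:lines}, this proves \eqref{e:main} with the factor $\sqrt p$.

\smallskip
\noindent{\it Step 3.} For general $\alpha$, write $z=z'+\tau e_j$ with
$z'\perp e_j$; the variable $z'$ is absent if $d=1$. Cauchy--Schwarz with the weight
$1+\tau^2$ and Lemma~\ref{l:dual}(i) give
\begin{align*}
N_t(x)^2
&\le C\int_\R\int_\Omega\int_{-\delta}^\delta\int_{|z'|<\rho}
\bigl|F_t\bigl(x-t\tau e_j-t\Lambda(z'+re_j)\bigr)\bigr|^2
\,dz'\,dr\,d\nu\,\frac{d\tau}{1+\tau^2}\\
&\le C\int_\R E_t(x-t\tau e_j)\,\frac{d\tau}{1+\tau^2}.
\end{align*}
The Hardy--Littlewood maximal operator $\mathsf M_j$ in $x_j$ dominates Poisson
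averages in that variable, and its norm on $L^q$ is at most $Cq'$ for
$1<q\le\infty$; see \cite[Chapter~II]{SW}. For $w\ge0$ of norm one in $L^{(p/2)'}$,
it follows that
$$
\int_{\R^d}\Bigl(\int_0^\infty N_t^2\,\frac{dt}t\Bigr)w
\le C\int_{\R^d}\Bigl(\int_0^\infty E_t\,\frac{dt}t\Bigr)\mathsf M_jw
\le Cp\,\Bigl\|\int_0^\infty E_t\,\frac{dt}t\Bigr\|_{p/2}.
$$
By duality and \eqref{e:lines}, we obtain \eqref{e:main} with the factor $p$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{t:one} and~\ref{t:zygmund}]
For Theorem~\ref{t:one}, let $\Omega$ be a point and $\Lambda$ the identity.

For Theorem~\ref{t:zygmund}, let $f\in L^p(\R^3)$, write $x'=(x_2,x_3)$, and put
$G(x_1,x')=\A_{\psi_1,\alpha}(f(\cdot,x'))(x_1)$. The bound just proved, applied in
$x_1$, gives $\|f\|_p\le Cp^{\gamma(\psi_1,\alpha)}\|G\|_p$.
Now fix $x_1$. For $\omega=(z_1,s)\in\Omega=(-\alpha,\alpha)\times(0,\infty)$, let
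$$
d\nu=dz_1\,\frac{ds}s,\qquad
\Lambda_\omega=\operatorname{diag}(1,s),\qquad
g_\omega(x')=\bigl(f(\cdot,x')*(\psi_1)_s\bigr)(x_1-sz_1).
$$
Then $g_\omega\in L^p(\R^2)$ by H\"older's inequality,
$\int_\Omega|g_\omega(x')|^2\,d\nu=G(x_1,x')^2$, and
$$
g_\omega*(\psi_2)_{t\Lambda_\omega}(x')=f*\psi_{s,t}(x_1-sz_1,x').
$$
Apply Proposition~\ref{p:main} with $d=2$ and $\varphi=\psi_2$. The disc of radius
$\alpha$ lies in $(-\alpha,\alpha)^2$, so
$\int_0^\infty E_t(x')\,dt/t\le S_{\psi,\alpha}f(x_1,x')^2$.
Integration of the $p$th powers in $x_1$ gives
$\|G\|_p\le Cp^{\gamma(\psi_2,\alpha)}\|S_{\psi,\alpha}f\|_p$, as required.
\end{proof}

\section{Sharpness and dependence on the kernel}\label{s:lower}

\subsection{The logarithmic test function}

Let $h(x)=\log_+(1/|x|)$ on $\R^d$. Since
$\|h\|_q^q=|B(0,1)|\,d^{-q}\,\Gamma(q+1)$, we have $\|h\|_q\simeq q$ for $q\ge1$.
For admissible $\varphi$, put
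$$
U_\varphi=\varphi*\log|\cdot| .
$$
This function is smooth and radial, and $|U_\varphi(x)|\le C(1+|x|)^{-1}$ because
$\int\varphi=0$.

\begin{lemma}\label{l:log}
For every admissible $\varphi$ and $\alpha>0$, we have
$\|\A_{\varphi,\alpha}h\|_p\le C\sqrt p$.
If $U_\varphi=0$ on $B(0,\alpha)$, then $\|\A_{\varphi,\alpha}h\|_p\le C$.
\end{lemma}

\begin{proof}
The function $h(x)+\log|x|=\log_+|x|$ is Lipschitz and $\int\varphi=0$. Therefore
$h*\varphi_t(y)=-U_\varphi(y/t)+O(t)$, uniformly in $y$. Using this for $t<1$ and
$|h*\varphi_t|\le Ct^{-d}$ for $t\ge1$, we find
$$
\A_{\varphi,\alpha}h(x)^2
\le C+2\int_0^1\int_{|z|<\alpha}|U_\varphi(x/t-z)|^2\,dz\,\frac{dt}t .
$$
For $t\le|x|$ we have $|U_\varphi(x/t-z)|\le Ct/|x|$, so these scales contribute at
most $C$. The scales $|x|<t<1$ contribute at most $Ch(x)$, since $U_\varphi$ is
bounded. If $U_\varphi=0$ on $B(0,\alpha)$, they contribute at most $C$, since then
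$|U_\varphi(x/t-z)|\le C|x|/t$ by the mean value theorem.

Thus $\A_{\varphi,\alpha}h\le\min\{\A_{\varphi,\alpha}h,C\}+C\sqrt h$, and the last
term can be omitted if $U_\varphi=0$ on $B(0,\alpha)$. The minimum belongs to
$L^2\cap L^\infty$ by Plancherel's theorem, so its $L^p$ norm is bounded uniformly
in $p$. Finally, $\|\sqrt h\|_p\le C\sqrt p$.
\end{proof}

As $\|h\|_p\ge cp$, the first assertion completes the proof of Theorem~\ref{t:one}.

\subsection{Kernels of the two orders}

\begin{proof}[Proof of Theorem~\ref{t:examples}]
Take $\varphi^{(0)}=\sigma*\sigma$ with $\sigma$ admissible. Then
$|D|^{2-d}\varphi^{(0)}(0)=\int|\xi|^{2-d}\widehat\sigma(\xi)^2\,d\xi>0$. So
$R(\varphi^{(0)})=0$, and Theorem~\ref{t:one} gives the order $\sqrt p$ at every
aperture. It remains to construct $\varphi^{(1)}$.

\smallskip
\noindent{\it Step 1.} We begin in dimensions one and two.
Let $\eta\in C_c^\infty(\R^2)$ be nonzero, real and radial, with $\eta=0$ on
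$B(0,a)$. Then $\Psi=\Delta\eta$ is admissible and $R(\Psi)\ge a$. Its marginal
$\kappa(u)=\int\Psi(u,v)\,dv$ is admissible on $\R$, since
$\widehat\kappa(\tau)=\widehat\Psi(\tau,0)$. The identity
$$
2|\cos\beta-\cos\theta|=|e^{i\theta}-e^{i\beta}|\,|e^{i\theta}-e^{-i\beta}|
$$
shows that $\log|u-r\cos\theta|$ has mean $\log(r/2)$ over $0\le\theta\le2\pi$
whenever $|u|\le r$. Hence, for $|u|\le R(\Psi)$,
\begin{equation}\label{e:vanish}
U_\kappa(u)=\int_{\R^2}\Psi(y)\log|u-y_1|\,dy
=\int_{\R^2}\Delta\eta(y)\log\frac{|y|}2\,dy=2\pi\eta(0)=0 .
\end{equation}

\smallskip
\noindent{\it Step 2.} Define $\varphi=\varphi^{(1)}$ on $\R^d$ by
$\widehat\varphi(\xi)=\widehat\kappa(|\xi|)$. This gives $\kappa$ for $d=1$ and
$\Psi$ for $d=2$. Since $\widehat\kappa$ is even and entire of exponential type,
$\widehat\kappa\bigl((\xi_1^2+\dots+\xi_d^2)^{1/2}\bigr)$ is entire of exponential
type on $\mathbb C^d$, and it decreases rapidly on $\R^d$. By the Paley--Wiener
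theorem \cite[Chapter~III, \S4]{SW}, such a function is the Fourier transform of an
element of $C_c^\infty(\R^d)$. So $\varphi$ is admissible.

The marginal of $\varphi$ in each direction $\theta\in\mathbb S^{d-1}$ is $\kappa$,
whence
$$
\int_{\R^d}\varphi(y)\log|(x-y)\cdot\theta|\,dy=U_\kappa(x\cdot\theta).
$$
The mean of $\log|y\cdot\theta|$ over $\theta$ is $\log|y|$ plus a constant.
Averaging in $\theta$ and using \eqref{e:vanish}, we get $U_\varphi=0$ on $B(0,a)$.

The Fourier transform of $\Delta\log|x|$ is a nonzero multiple of $|\xi|^{2-d}$, so
$\Delta U_\varphi$ is a nonzero multiple of $|D|^{2-d}\varphi$. This shows first
that $R(\varphi)\ge a$. It also shows that the radial function $U_\varphi$ is
harmonic, and hence constant, on $B(0,R(\varphi))$. Therefore
\begin{equation}\label{e:ball}
U_\varphi=0\quad\text{on }B(0,R(\varphi)).
\end{equation}
For $\alpha\le R(\varphi)$, Lemma~\ref{l:log} now gives
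$\mathfrak c_p^\varphi(\alpha)\ge cp$. The other bounds are contained in
Theorem~\ref{t:one}.
\end{proof}

\subsection{Lower bounds for Zygmund dilations}

\begin{lemma}\label{l:transfer}
Let $\psi_1,\psi_2$ be admissible, let $\kappa(u)=\int\psi_2(u,v)\,dv$, and let
$h(u)=\log_+(1/|u|)$ on $\R$. Then
$$
\mathfrak C_p^\psi(\alpha)\ge\frac1{\sqrt{2\alpha}}\,
\frac{\|h\|_p}{\|\A_{\psi_1,\alpha}h\|_p}\,\frac{\|h\|_p}{\|\A_{\kappa,\alpha}h\|_p}.
$$
\end{lemma}

\begin{proof}
In this proof, constants may depend on $p$. Fix $\chi\in C_c^\infty(\R)$ with
$\|\chi\|_p=1$, and put
$$
\chi^L(u)=L^{-1/p}\chi(u/L),\qquad f_L(x)=h(x_1)h(x_2)\chi^L(x_3).
$$
Then $\|f_L\|_p=\|h\|_p^2$ and
$\|\chi^L(\cdot-\tau)-\chi^L\|_p\le C\min\{1,|\tau|/L\}\le C(|\tau|/L)^{1/4}$.
For $z\in(-\alpha,\alpha)^3$, the value of $f_L*\psi_{s,t}$ at
$x-(sz_1,tz_2,stz_3)$ is
$$
\bigl(h*(\psi_1)_s\bigr)(x_1-sz_1)\int_{\R^2}h(x_2-tz_2-ty_2)\,
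\chi^L\bigl(x_3-st(z_3+y_3)\bigr)\,\psi_2(y_2,y_3)\,dy_2\,dy_3 .
$$
If the factor $\chi^L(x_3-st(z_3+y_3))$ is replaced by $\chi^L(x_3)$, the resulting
square function is exactly
$\sqrt{2\alpha}\,\A_{\psi_1,\alpha}h(x_1)\,\A_{\kappa,\alpha}h(x_2)\,|\chi^L(x_3)|$.

Let $k(u)=\int|\psi_2(u,v)|\,dv$. For fixed $s,t,z$, we estimate the error of this
replacement in $L^p(dx)$ by taking the norm in $x_3$ first. It is at most
$$
C(st/L)^{1/4}\,\|h*(\psi_1)_s\|_p\,\bigl\||h|*k_t\bigr\|_p
\le C(st/L)^{1/4}\min\{1,s^{-1/2}\}\min\{1,t^{-1/2}\},
$$
where we used Young's inequality, $h\in L^1\cap L^p$ and $p\ge2$.
The right side has norm $CL^{-1/4}$ in $L^2(dz\,ds\,dt/(st))$.
By Minkowski's inequality,
$$
\|S_{\psi,\alpha}f_L\|_p
\le\sqrt{2\alpha}\,\|\A_{\psi_1,\alpha}h\|_p\|\A_{\kappa,\alpha}h\|_p+CL^{-1/4}.
$$
The lemma follows on letting $L\to\infty$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{t:zygmund}]
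The marginal $\kappa$ is admissible, since
$\widehat\kappa(\tau)=\widehat{\psi_2}(\tau,0)$. By Lemma~\ref{l:log}, each of the
two norm ratios in Lemma~\ref{l:transfer} is at least $c\sqrt p$. This proves
$\mathfrak C_p^\psi(\alpha)\ge cp$.

Suppose now that $\psi_1,\psi_2$ are taken from Theorem~\ref{t:examples}.
If $\gamma(\psi_i,\alpha)=1$, then $\psi_i$ is the kernel $\varphi^{(1)}$ on $\R^i$,
and $\alpha\le R(\psi_i)$. For $i=1$, \eqref{e:ball} gives $U_{\psi_1}=0$ on
$(-\alpha,\alpha)$. For $i=2$, \eqref{e:vanish} gives $U_\kappa=0$ there.
In either case Lemma~\ref{l:log} shows that the $i$th ratio is at least $cp$. Hence
$\mathfrak C_p^\psi(\alpha)\ge cp^{\gamma(\psi_1,\alpha)+\gamma(\psi_2,\alpha)}$.
\end{proof}

\end{document}
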